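\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Su}{\mathcal{S}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\KL}{\mathcal{KL}}
\newcommand{\one}{\mathbf{1}}
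\newcommand{\res}{\,\llcorner\,}

\title{Quasistatic crack growth in linearly elastic plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that quasistatic evolutions of brittle cracks in a thin linearly elastic body converge, as the thickness tends to~$0$, to a quasistatic evolution of a brittle Kirchhoff-Love plate. The crack path is not prescribed, no bound is imposed on the displacements, and the initial crack may have any geometry: it enters the limit only through a residual toughness. In particular, we obtain the existence of quasistatic crack growth in plates with no topological restriction on the crack.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

This work concerns the dimension reduction of quasistatic crack growth in linearized elasticity. Let $n\ge3$, let $\om\subset\R^{n-1}$ be a bounded Lipschitz domain, and consider a body of thickness~$\rho$ occupying $\om\times(-\frac\rho2,\frac\rho2)$. In the theory of Francfort and Marigo~\cite{FM}, a displacement~$u$ which may jump on a crack~$\Gamma$ has energy
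\begin{equation}\label{e:intro1}
\frac12\int_{\om\times(-\frac\rho2,\frac\rho2)}\C e(u)\cdot e(u)\,\di x+\HH^{n-1}(\Gamma)\,,
\end{equation}
where $\C$ is the elasticity tensor and $e(u)$ is the symmetric gradient. When the body is driven by a time-dependent boundary displacement, the pair $(u,\Gamma)$ obeys three rules. The crack never heals, at each time no configuration with a larger crack has less energy, and the variation of the energy equals the work of the loading. The precise setting is given in Sections~\ref{s:preliminaries} and~\ref{s:setting}.

We ask whether these evolutions converge, as $\rho\to0$, to the evolution of a plate governed by the same rules. For perfectly plastic plates a result of this kind was obtained in~\cite{DM}, within the framework of~\cite{MRS}. For fracture in a fixed domain, the existence of evolutions was proved in~\cite{Cha,DT} for planar cracks with a bounded number of components. For general cracks it was proved in~\cite{FL} in the antiplane case, in~\cite{DFT} in finite elasticity, and in~\cite{FS} in planar linearized elasticity.

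For thin brittle bodies the static problem is well understood. The $\Gamma$-limit of~\eqref{e:intro1} was computed in~\cite{BH} under an $L^\infty$-bound on the displacements, and by Almi and Tasso~\cite{AT} in full generality. We mention~\cite{GG,Sch} for beams, \cite{FKZ,SS} for nonlinear plates with voids or soft inclusions, and~\cite{Har} for Korn inequalities in thin domains with a small jump set. Much less is known about evolutions. The paper~\cite{Bab} deals with nonlinear membranes, under a growth condition on the full gradient which excludes linearized elasticity. In~\cite{FPRZ,FPZ} plate evolutions are derived from three dimensions, but the crack is confined to a given surface orthogonal to~$\om$. For the plate model itself, existence was proved in~\cite{AP} for pure bending and for cracks with a bounded number of components.

Our main result, Theorem~\ref{t:evolution}, answers the question with no restriction on the crack. Along a subsequence, the evolutions of~\eqref{e:intro1} converge at every time to an evolution of the plate energy which, for constant~$\C$, reads
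\begin{equation}\label{e:intro2}
\frac12\int_\om\C_0e(\overline u)\cdot e(\overline u)\,\di x'+\frac1{24}\int_\om\C_0e(\nabla u_n)\cdot e(\nabla u_n)\,\di x'+\int_\gamma\kappa(x',\nu_\gamma)\,\di\HH^{n-2}\,.
\end{equation}
Here $\overline u$ and $u_n$ are the in-plane and out-of-plane displacements, $\C_0$ is the reduced tensor, and the crack~$\gamma$ contains the jumps of $\overline u$, $u_n$, and $\nabla u_n$. The strains converge strongly and the dissipated energies converge as measures. The \emph{residual toughness} $\kappa\in[0,1]$ is the only trace of the initial crack. It equals~$1$ for a sound plate, and $1-h$ along a vertical groove of relative depth~$h$. The theorem covers both time-continuous evolutions and time-discrete ones, with no relation between the time step and the thickness.

The $\Gamma$-convergence of the energies does not suffice for this, because minimality at time~$t$ refers to the crack created so far, of which only the area is controlled. A competitor for the plate may open, slide, tear, or fold along the limit crack free of charge. One must therefore show that, if the limit displacement jumps in \emph{one} of these modes, then the thin body is cut through, up to a small area. When the full gradient is bounded, this follows from the coarea formula, as in the jump transfer lemma of~\cite{FL}. In planar linearized elasticity it is obtained in~\cite{FS} from the piecewise Korn inequality of~\cite{Fri}. Here we need it in a body of dimension at least three, uniformly in the thickness. This is the content of Theorem~\ref{t:separation}, whose proof has three parts:
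\begin{itemize}
\item we cover the graph of a displacement by graphs of rigid motions over balls, whose radii are controlled by counting the segments that join two points of the crack;
\item we deduce that the sets where the displacement has size~$2^j$ have summable Hausdorff contents, so that one of them can be removed at a small cost;
\item we use this estimate twice, at the scale of the thickness and at the scale of the plate, and glue the resulting cuts.
\end{itemize}
The use of random segments is inspired by~\cite{CCF}. The residual toughness is modelled on the $\sigma$-convergence of cracks of Giacomini and Ponsiglione~\cite{GP}. The transfer of jumps by reflection follows the scheme of~\cite{FL,FS}, and the derivation of the energy balance from minimality follows~\cite{DFT,FL}.

As an intermediate step, in Theorem~\ref{t:limit} we extend the $\Gamma$-convergence result of~\cite{AT} to bodies with arbitrary pre-existing cracks. We finally deduce the existence of evolutions for~\eqref{e:intro2} in Corollary~\ref{c:existence}. In Corollary~\ref{c:vertical} we show that, if the initial crack is vertical and crosses the whole thickness, the same is asymptotically true at all times.

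\section{Preliminaries and notation}\label{s:preliminaries}

We set $d:=n-1\ge2$ and $I:=(-\frac12,\frac12)$, and write $x=(x',x_n)\in\R^d\times\R$. The Lebesgue measure of a set~$E$ is denoted by~$|E|$, its characteristic function by~$\one_E$, and its reduced boundary by~$\partial^*E$. The symbol~$\varpi$ stands for the volume of the unit ball of~$\R^{d-1}$, and $\M^n_s$ for the symmetric matrices of order~$n$. By a \emph{rectifiable set} in~$\R^m$ we mean a Borel, countably $(\HH^{m-1},m-1)$-rectifiable set~$\Gamma$ with $\HH^{m-1}(\Gamma)<\infty$. Its approximate normal is~$\nu_\Gamma$, and inclusions between such sets are meant up to $\HH^{m-1}$-null sets. For $S\subset\R^n$ we use the Hausdorff content
\[
\HH^{n-1}_\infty(S):=\inf\Big\{\sum_ir_i^{n-1}:\ S\subset\bigcup_iB_{r_i}(x_i)\Big\}\,.
\]
We refer to~\cite{AFP} for sets of finite perimeter. By~\cite[Theorem~2.56]{AFP}, for a finite Borel measure~$\mu$ on~$\R^d$ the upper density $\Theta^*(\mu,x):=\limsup_{r\to0}\mu(\overline B_r(x))/(\varpi r^{d-1})$ is finite $\HH^{d-1}$-a.e., and
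\begin{equation}\label{e:density}
\mu\ge\Theta^*(\mu,\cdot)\,\HH^{d-1}\res\gamma\qquad\text{for every rectifiable $\gamma\subset\R^d$}.
\end{equation}

We denote by~$\RR$ the space of infinitesimal rigid motions $a(x)=Ax+b$, with $A$ skew-symmetric. We will often use two elementary facts on a bounded convex open set~$U$. If $p$ is a polynomial of degree at most~$2$, $S\subset U$, and $|S|\ge c|U|$, then
\begin{equation}\label{e:remez}
\sup_U|p|\le C\sup_S|p|\,,
\end{equation}
with $C$ depending only on~$c$ and the dimension. If $a\ne0$ is an affine map and $s>0$, then
\begin{equation}\label{e:sublevel}
\big|\{x\in U:\ |a(x)|\le s\sup\nolimits_U|a|\}\big|\le Cs|U|\,,
\end{equation}
with a dimensional constant~$C$.

The space $GSBD^2(U)$ consists of the generalized special functions of bounded deformation~\cite{Dal} whose approximate symmetric gradient~$e(u)$ is in~$L^2(U)$ and whose jump set~$J_u$ has finite $\HH^{n-1}$-measure. It is a vector space, stable under multiplication by characteristic functions of sets of finite perimeter. Its elements have one-sided approximate limits at almost every point of a rectifiable set~\cite[Theorem~5.2]{Dal}. If $A$ is an invertible matrix, then $x\mapsto A^Tu(Ax)$ is again in $GSBD^2$, with symmetric gradient $A^Te(u)(Ax)A$ and jump set $A^{-1}J_u$~\cite[Lemma~2.7]{CC}. We need the following Korn-Poincar\'e inequality (\cite[Theorem~1.1]{CCS} together with the isoperimetric inequality; see also~\cite{CCF}) and density result (\cite[Theorem~1.1]{CC}).

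\begin{theorem}\label{t:KP}
Let $U\subset\R^n$ be a bounded connected Lipschitz open set. There is $c>0$ such that for every $u\in GSBD^2(U)$ there are $a\in\RR$ and $F\subset U$ with
\[
|F|\le c\,\HH^{n-1}(J_u)^{\frac n{n-1}}\,,\qquad\|u-a\|_{L^2(U\setminus F)}\le c\|e(u)\|_{L^2(U)}\,.
\]
\end{theorem}

\begin{theorem}\label{t:density}
For $U$ and $u$ as above there are $u_j\in GSBD^2(U)$, with $J_{u_j}$ closed in~$U$ and $u_j\in W^{1,\infty}(U\setminus J_{u_j};\R^n)$, such that $u_j\to u$ in measure, $e(u_j)\to e(u)$ in~$L^2$, and $\HH^{n-1}(J_{u_j}\triangle J_u)\to0$.
\end{theorem}

\section{Setting of the problem and main results}\label{s:setting}

We work in the rescaled configuration $\Om:=\om\times I$. To impose the boundary conditions we fix a ball $\widetilde\om\Supset\om$ and set $\widetilde\Om:=\widetilde\om\times I$. A \emph{crack} is a rectifiable subset of $\overline\om\times I$. For $i,j<n$ we define
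\[
e^\rho_{ij}(u):=e_{ij}(u)\,,\quad e^\rho_{in}(u):=\frac{e_{in}(u)}\rho\,,\quad e^\rho_{nn}(u):=\frac{e_{nn}(u)}{\rho^2}\,,\quad\phi_\rho(\nu):=\Big|\Big(\nu',\frac{\nu_n}\rho\Big)\Big|\,.
\]
As in~\cite{AT}, we stretch the vertical variable by~$1/\rho$, multiply the vertical displacement by~$\rho$, and divide~\eqref{e:intro1} by~$\rho$. Its two terms become
\[
\W_\rho(u):=\frac12\int_\Om\C e^\rho(u)\cdot e^\rho(u)\,\di x\,,\qquad\Su_\rho(\Gamma):=\int_\Gamma\phi_\rho(\nu_\Gamma)\,\di\HH^{n-1}\,.
\]
The tensor $\C=\C(x)$ is assumed to be measurable, bounded, symmetric, and uniformly positive definite on~$\M^n_s$.

The limit displacements belong to the Kirchhoff-Love space
\[
\KL:=\{u\in GSBD^2(\widetilde\Om):\ e_{in}(u)=0\text{ for }i=1,\dots,n,\ \ (\nu_{J_u})_n=0\text{ on }J_u\}\,.
\]
For $u\in\KL$ we identify $e(u)$ with its upper left block in~$\M^d_s$. Given $\mathrm E\in\M^d_s$, let $\M(x)\mathrm E$ be the minimizer of $\C(x)\mathrm F\cdot\mathrm F$ among the $\mathrm F\in\M^n_s$ with upper left block $\overline{\mathrm F}=\mathrm E$. The map $\M(x)$ is linear, and the reduced tensor~$\C_0$ is characterized by
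\begin{equation}\label{e:C0}
\C\,\M\mathrm E\cdot\mathrm F=\C_0\mathrm E\cdot\overline{\mathrm F}\qquad\text{for }\mathrm E\in\M^d_s,\ \mathrm F\in\M^n_s\,.
\end{equation}
We set $\W_0(u):=\frac12\int_\Om\C_0e(u)\cdot e(u)\,\di x$. For a boundary datum $g\in\KL\cap H^1(\widetilde\Om;\R^n)$, the admissible displacements are
\[
\A(g):=\{u\in GSBD^2(\widetilde\Om):\ u=g\text{ in }\widetilde\Om\setminus\Om\}\,,\qquad\A_0(g):=\A(g)\cap\KL\,.
\]
From now on $\rho_k$ is a sequence tending to~$0$, and we write $\W_k$, $\Su_k$ for $\W_{\rho_k}$, $\Su_{\rho_k}$. The next statement collects~\cite[Theorems~3.2 and~4.12]{AT}, applied in~$\widetilde\Om$. Its second part relies on~\cite{CC2}.

\begin{theorem}\label{t:AT}
$(i)$ If $u\in\KL$, then $u_n$ does not depend on~$x_n$ and $u'=\overline u(x')-x_n\nabla u_n(x')$, where $\overline u,\nabla u_n\in GSBD^2(\widetilde\om)$. Moreover, $J_u=\gamma_u\times I$ for a rectifiable set $\gamma_u\subset\widetilde\om$.

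$(ii)$ Let $u_k\in\A(g)$ with $\sup_k\big(\W_k(u_k)+\Su_k(J_{u_k})\big)<\infty$. Then there are a subsequence, a set of finite perimeter $A\subset\om$, and $u\in\A_0(g)$ such that $u=0$ and $|u_k|\to\infty$ a.e.~in $A\times I$, while $u_k\to u$ a.e.~and $e(u_k)\rightharpoonup e(u)$ weakly in~$L^2$ in $(\widetilde\om\setminus A)\times I$.
\end{theorem}

In the situation of~$(ii)$, convexity gives
\begin{equation}\label{e:bulklsc}
\W_0(u)\le\liminf_k\W_k(u_k)\,.
\end{equation}

Our first result says that, uniformly in the thickness, the region where a displacement is large is almost entirely cut off by its jump set. Let $D:=(-1,1)^d\times I$ and $D_2:=(-2,2)^d\times I$.

\begin{theorem}\label{t:separation}
For every $M,\delta>0$ there are $\tau^*\ge1$ and $\rho_0>0$ with the following property. If $\rho\le\rho_0$ and $v\in GSBD^2(D_2)$ satisfies
\[
\int_{D_2}|e^\rho(v)|^2\,\di x+\Su_\rho(J_v)\le M\,,
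\]
then there are $\tau\in[1,\tau^*]$ and a set of finite perimeter $E\subset D$ such that
\[
\Su_\rho\big((\partial^*E\cap D)\setminus J_v\big)\le\delta\,,\qquad\big|E\triangle\{x\in D:\ |v(x)|\le\tau\}\big|\le\delta\,.
\]
\end{theorem}

We now measure how much is left to pay in order to cut a body which is already cracked. Let $\Gamma_k$ be a sequence of cracks. For a ball $B\subset\R^d$, a half-space $H\subset\R^d$, and $\lambda>0$ we set
\[
m_k(B,H,\lambda):=\inf_E\Big\{\Su_k\big((\partial^*E\setminus\Gamma_k)\cap(B\times I)\big)+\lambda\big|E\triangle((H\cap B)\times I)\big|\Big\}\,,
\]
where $E$ ranges over the sets of finite perimeter in $B\times I$. Let $H_{x,\nu}:=\{y\in\R^d:\ (y-x)\cdot\nu>0\}$.

\begin{definition}\label{d:toughness}
The sequence $\Gamma_k$ has \emph{residual toughness} $\kappa\colon\R^d\times\mathbb S^{d-1}\to[0,1]$ if $\kappa$ is Borel and, for every $(x,\nu)$,
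\[
\kappa(x,\nu)=\sup_{\Lambda>0}\,\limsup_{r\to0}\,\liminf_{k\to\infty}\frac{m_k(B_r(x),H_{x,\nu},\Lambda/r)}{\varpi r^{d-1}}\,,
\]
and the same equality holds with $\limsup_k$ in place of $\liminf_k$.
\end{definition}

The function $\kappa$ is even in~$\nu$, is inherited by subsequences, and decreases when the cracks increase. On a rectifiable set $\gamma\subset\R^d$ we write $\kappa$ for $\kappa(x,\nu_\gamma(x))$.

\begin{proposition}\label{p:toughness}
The following facts hold.
\begin{itemize}
\item[$(i)$] If the cracks $\Gamma_k(t)$ increase with $t\in[0,T]$, there is a subsequence along which $\Gamma_k(t)$ has a residual toughness for every~$t$. In particular, every sequence of cracks has a subsequence with a residual toughness.
\item[$(ii)$] For every open interval $I'\subset I$ and every $\delta\in(0,1)$,
\begin{equation}\label{e:flux}
\int_{\Gamma_k\cap(B_r(x)\times I')}|\nu'_{\Gamma_k}|\,\di\HH^{n-1}+m_k\Big(B_r(x),H_{x,\nu},\frac2{\delta r}\Big)\ge\varpi|I'|\,((1-\delta)r)^{d-1}\,.
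\end{equation}
In particular, the empty crack has residual toughness~$1$.
\item[$(iii)$] Let $\Gamma_k$ and $\Gamma_k'$ have residual toughness $\kappa$ and~$\kappa'$, and assume that the measures $\mu_k(U):=\Su_k((\Gamma'_k\setminus\Gamma_k)\cap(U\times I))$ converge weakly$^*$ to~$\mu$. Then $\mu\ge(\kappa-\kappa')\HH^{d-1}\res\gamma$ for every rectifiable $\gamma\subset\R^d$.
\item[$(iv)$] Let $\Gamma_k=\Gamma\subset\gamma_0\times I$ with $\gamma_0\subset\overline\om$ rectifiable, and let $h(x'):=|\{x_n:(x',x_n)\in\Gamma\}|$. Along any subsequence with a residual toughness~$\kappa$, we have $\kappa=1-h$ $\HH^{d-1}$-a.e.~on every rectifiable set.
\end{itemize}
\end{proposition}

\begin{proof}
$(i)$ The numbers $m_k(B,H,\lambda)$ relative to $\Gamma_k(t)$ are nonincreasing in~$t$, nondecreasing in~$B$, bounded, and continuous in $(H,\lambda)$ uniformly in $k$ and~$t$. By Helly's theorem and a diagonal argument, along a subsequence they converge for every $t$, $H$, $\lambda$, and every ball with rational center and radius. For fixed~$t$, let $m(B,H,\lambda)$ be the supremum of these limits over the rational balls $B'\Subset B$. Then $m$ is lower semicontinuous in its parameters, and for $s>1$
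\[
m(B_r(x),\cdot)\le\liminf_km_k(B_r(x),\cdot)\le\limsup_km_k(B_r(x),\cdot)\le m(B_{sr}(x),\cdot)\,.
\]
Letting $s\to1$, both expressions in Definition~\ref{d:toughness} coincide with the one built on~$m$, which is Borel. The choice $E=(H\cap B)\times I$ gives $\kappa\le1$.

$(ii)$ Let $\zeta\in C^1_c(B_r(x);[0,1])$ equal~$1$ on $B_{(1-\delta)r}(x)$, with $|\nabla\zeta|\le2/(\delta r)$. The Gauss-Green formula for the horizontal field $\zeta(x')(\nu,0)$ gives
\[
\Big|\int_{E\cap(B_r(x)\times I')}\partial_\nu\zeta\Big|\le\int_{\partial^*E\cap(B_r(x)\times I')}|\nu_{\partial^*E}'|\,\di\HH^{n-1}\,.
\]
If $E$ is replaced by $H_{x,\nu}\times I$, the left-hand side is at least the right-hand side of~\eqref{e:flux}. We conclude by splitting $\partial^*E$ into its parts inside and outside~$\Gamma_k$.

$(iii)$ With obvious notation, $m_k(B,H,\lambda)\le m_k'(B,H,\lambda)+\mu_k(B)$. Hence $\kappa\le\kappa'+\Theta^*(\mu,\cdot)$, and we apply~\eqref{e:density}.

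$(iv)$ Comparing $\Gamma$ with the empty crack, $(iii)$ gives $h\HH^{d-1}\res\gamma_0\ge(1-\kappa)\HH^{d-1}\res\gamma$, so that $\kappa\ge1-h$ on~$\gamma$. For the converse we may assume that $\gamma$ lies in a $C^1$ hypersurface~$\Sigma$. At a Lebesgue point of~$h$ on~$\Sigma$ we take as~$E$ the cylinder over one side of~$\Sigma$.
\end{proof}

\begin{theorem}\label{t:limit}
Let $\Gamma_k$ be cracks with $\sup_k\Su_k(\Gamma_k)<\infty$ and with residual toughness~$\kappa$, and let $g\in\KL\cap H^1(\widetilde\Om;\R^n)$. Then the functionals $\W_k(u)+\Su_k(J_u\setminus\Gamma_k)$, defined on~$\A(g)$, $\Gamma$-converge with respect to the convergence in measure to the functional equal to
\[
\W_0(u)+\int_{\gamma_u}\kappa\,\di\HH^{d-1}
\]
on $\A_0(g)$ and to $+\infty$ elsewhere.
\end{theorem}

We turn to the evolution problem. We fix $g\in W^{1,1}(0,T;H^1(\widetilde\Om;\R^n))$ with $g(t)\in\KL$ for every~$t$.

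\begin{definition}\label{d:evolution}
Let $\rho>0$, $\epsilon\ge0$, and let $\Gamma^0$ be a crack. An \emph{$\epsilon$-evolution} of thickness~$\rho$ starting from~$\Gamma^0$ is a family of displacements $u(t)\in\A(g(t))$ and cracks $\Gamma(t)\supset J_{u(t)}$, $t\in[0,T]$, with $t\mapsto e(u(t))$ measurable in~$L^2$, such that, setting $\E_\rho(t):=\W_\rho(u(t))+\Su_\rho(\Gamma(t)\setminus\Gamma^0)$,
\begin{itemize}
\item[$(a)$] $\Gamma^0\subset\Gamma(s)\subset\Gamma(t)$ for $s\le t$;
\item[$(b)$] $\W_\rho(u(t))\le\W_\rho(v)+\Su_\rho(J_v\setminus\Gamma(t))+\epsilon$ for every $t$ and every $v\in\A(g(t))$;
\item[$(c)$] $\E_\rho(t)\le\E_\rho(0)+\int_0^t\int_\Om\C e^\rho(u(s))\cdot e(\dot g(s))\,\di x\,\di s+\epsilon$ for every~$t$;
\item[$(d)$] $\E_\rho(0)\le\W_\rho(v)+\Su_\rho(J_v\setminus\Gamma^0)+\epsilon$ for every $v\in\A(g(0))$.
\end{itemize}
\end{definition}

The time-continuous evolutions of~\cite{FM} which start from a minimizer are $0$-evolutions. A traction-free part $\partial_N\om$ of the boundary is accounted for by including $\partial_N\om\times I$ in~$\Gamma^0$.

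\begin{remark}\label{r:discrete}
The usual incremental scheme produces $\epsilon$-evolutions. Let $0=t_0<\dots<t_N=T$, $\eta\in(0,1]$, and $\Gamma_{-1}:=\Gamma^0$. Choose $u_i\in\A(g(t_i))$ minimizing $\W_\rho(v)+\Su_\rho(J_v\setminus\Gamma_{i-1})$ up to an error $\eta/(N+1)$, and let $\Gamma_i:=\Gamma_{i-1}\cup J_{u_i}$. For $t\in[t_i,t_{i+1})$, and for $t=T$ if $i=N$, set $u(t):=u_i+g(t)-g(t_i)$ and $\Gamma(t):=\Gamma_i$. Then $(a)$ and~$(d)$ are clear. Between two nodes the derivative of~$\E_\rho$ is the integrand in~$(c)$, and at a node $\E_\rho$ increases by at most $\eta/(N+1)$. Thus $(c)$ holds with error~$\eta$. At the nodes $(b)$ holds with error~$\eta$, and testing with $g(t_i)$ bounds $\W_\rho(u_i)$ independently of~$\rho$. Translating the competitors by $g(t_i)-g(t)$, we obtain $(b)$ for all~$t$ with
\[
\epsilon=\eta+C\max_i\int_{t_i}^{t_{i+1}}\|e(\dot g)\|_{L^2}\,\di s\,,
\]
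where $C$ depends only on $g$ and~$\C$.
\end{remark}

\begin{definition}\label{d:plate}
A \emph{quasistatic evolution of the plate} with toughness~$\kappa$ is a family of displacements $u(t)\in\A_0(g(t))$ and rectifiable sets $\gamma_{u(t)}\subset\gamma(t)\subset\overline\om$, with $t\mapsto e(u(t))$ bounded and measurable in~$L^2$, such that, setting $\E(t):=\W_0(u(t))+\int_{\gamma(t)}\kappa\,\di\HH^{d-1}$,
\begin{itemize}
\item[$(a)$] $\gamma(s)\subset\gamma(t)$ for $s\le t$;
\item[$(b)$] $\W_0(u(t))\le\W_0(v)+\int_{\gamma_v\setminus\gamma(t)}\kappa\,\di\HH^{d-1}$ for every $t$ and every $v\in\A_0(g(t))$;
\item[$(c)$] $\E(t)=\E(0)+\int_0^t\int_\Om\C_0e(u(s))\cdot e(\dot g(s))\,\di x\,\di s$ for every~$t$;
\item[$(d)$] $\E(0)\le\W_0(v)+\int_{\gamma_v}\kappa\,\di\HH^{d-1}$ for every $v\in\A_0(g(0))$.
\end{itemize}
\end{definition}

The sets of finite perimeter $F\subset\om$ with $\partial^*F\subset\gamma(t)$ are characterized by $|D\one_F|\le\HH^{d-1}\res\gamma(t)$, and are closed under countable unions. Hence there is a largest one, up to null sets, which we denote by~$F(t)$. It is the part of the plate that has broken off, whose position is not determined by the problem. We can now state the main result.

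\begin{theorem}\label{t:evolution}
Let $\rho_k\to0$ and $\epsilon_k\to0$. Let $\Gamma^0_k$ be cracks with $\sup_k\Su_k(\Gamma_k^0)<\infty$ and with residual toughness~$\kappa$, and let $(u_k,\Gamma_k)$ be $\epsilon_k$-evolutions of thickness~$\rho_k$ starting from~$\Gamma_k^0$. Then there are a quasistatic evolution $(u,\gamma)$ of the plate with toughness~$\kappa$ and a subsequence, independent of~$t$, such that for every $t\in[0,T]$:
\begin{itemize}
\item[$(i)$] $e^{\rho_k}(u_k(t))\to\M e(u(t))$ strongly in $L^2(\Om;\M^n_s)$;
\item[$(ii)$] $u_k(t)\to u(t)$ in measure in $(\om\setminus F(t))\times I$;
\item[$(iii)$] for every $\varphi\in C(\overline\om)$,
\[
\int_{\Gamma_k(t)\setminus\Gamma_k^0}\varphi(x')\,\phi_{\rho_k}(\nu_{\Gamma_k(t)})\,\di\HH^{n-1}\to\int_{\gamma(t)}\varphi\,\kappa\,\di\HH^{d-1}\,.
\]
\end{itemize}
\end{theorem}

\section{Proofs of Theorems~\ref{t:separation}, \ref{t:limit}, and~\ref{t:evolution}}\label{s:proofs}

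We begin with Theorem~\ref{t:separation}, which requires three propositions on the fixed domain~$D$. We say that $u\in GSBD^2(D)$ is \emph{regular with mass at most~$M$} if it is locally Lipschitz outside a relatively closed set $K\subset D$, and the measure $\mu:=|e(u)|^2\,\di x+\HH^{n-1}\res K$ satisfies $\mu(D)\le M$.

\begin{proposition}\label{p:cover}
For every $M,\delta>0$ there is $C_1>0$ with the following property. If $u$ is regular with mass at most~$M$, there are a set~$X$, at most countably many balls $B_i$ of radius~$R_i$, and $a_i\in\RR$ such that
\[
\HH^{n-1}_\infty(X)\le\delta\,,\qquad\sum_iR_i^{n-1}\le C_1\,,
\]
and for every $x\in D\setminus(K\cup X)$ there is~$i$ with $x\in B_i$ and $|u(x)-a_i(x)|\le C_1$.
\end{proposition}

\begin{proof}
In this proof $C$ depends only on $n$, $M$, and~$\delta$. Let $N:=5^{n-1}M/\delta$ and
\[
X:=\{x:\ \mu(B_r(x))>Nr^{n-1}\text{ for some }r>0\}\,.
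\]
By the $5r$-covering lemma, $\HH^{n-1}_\infty(X)\le\delta$.

We tile $D$ by $2^d$ unit cubes and consider their half-open dyadic subcubes~$Q$, with side~$r_Q$ and center~$x_Q$. We call $Q$ \emph{good} if $\mu(Q)\le\theta r_Q^{n-1}$, and \emph{bad} otherwise. By Theorem~\ref{t:KP}, scaling, and Chebyshev's inequality, we can fix a dimensional constant $\theta\le1$ such that every good cube has $a_Q\in\RR$ with
\[
|Q\setminus G_Q|\le\tfrac1{100}|Q|\,,\qquad\text{where }G_Q:=\{x\in Q:\ |u(x)-a_Q(x)|\le\sqrt{r_Q}\}\,.
\]
For $x\in D\setminus K$ and $\xi\in\mathbb S^{n-1}$, let
\[
\ell(x,\xi):=\sup\{s\ge0:\ [x,x+s\xi]\subset D\setminus K\}\,,\qquad\hat\ell(x,\xi):=\ell(x,\xi)+\ell(x,-\xi)\,.
\]
We measure sets of pairs $(x,\xi)$ by the product of the Lebesgue measure and the uniform probability on~$\mathbb S^{n-1}$. Let $L\ge4\sqrt n$ be a constant, to be fixed in Step~2 in terms of $N$ and~$n$. A good cube is \emph{terminal} if the set $\{(x,\xi)\in Q\times\mathbb S^{n-1}:\ \ell>Lr_Q\}$ has measure less than $\frac14|Q|$.

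\smallskip
\emph{Step 1: packing of the terminal cubes.} Let $Q$ be terminal, with side~$r$. The pairs in $Q\times\mathbb S^{n-1}$ with $\hat\ell\le2Lr$ have measure at least $\frac12r^n$. Let $s:=1/(8n+4)$. If $\ell(x,\xi)\le sr$, the segment $[x,x+sr\xi]$ meets $(K\cap Q)\cup\partial Q$. These pairs therefore have measure at most $sr(\theta+2n)r^{n-1}\le\frac14r^n$. Hence
\[
r^{n-1}\le8L\int_{(Q\times\mathbb S^{n-1})\cap\{sr\le\hat\ell\le2Lr\}}\frac1{\hat\ell}\,.
\]
Each pair appears in at most $1+\log_2(2L/s)$ of these integrals. On a line parallel to~$\xi$, the integral of $1/\hat\ell$ is the number of connected components of the intersection of the line with $D\setminus K$. By Fubini's theorem and~\cite[2.10.11]{Fed}, it follows that $\int_D\hat\ell(x,\xi)^{-1}\,\di x\le\HH^{n-1}(K)+\HH^{n-1}(\partial D)$. We conclude that
\begin{equation}\label{e:packing}
\sum_{Q\text{ terminal}}r_Q^{n-1}\le C\,.
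\end{equation}

\emph{Step 2: passage to a larger cube.} Let $Q$ be good and not terminal, with side~$r$, and let $x_0\notin X$ satisfy $|x_0-x_Q|\le2Lr$. We claim that there is a good cube~$Q'$ of side~$2r$ with
\begin{equation}\label{e:ascent}
|x_{Q'}-x_Q|\le2Lr\,,\qquad|a_{Q'}(x_0)-a_Q(x_0)|\le C\sqrt r\,.
\end{equation}
Since $Lr<\operatorname{diam}D\le2\sqrt n$, we have $2r\le1$. Set $B:=B_{2Lr}(x_Q)$ and $V:=r^n|B_{Lr}|$. As $x_0\notin X$, we have $\mu(B)\le N(4Lr)^{n-1}$. By polar coordinates, the set
\[
\mathcal P:=\{(x,y):\ x\in Q,\ |y-x|<Lr,\ [x,y]\subset D\setminus K\}
\]
has measure at least $V/4$. The dyadic cubes of side~$2r$ which contain one of these points~$y$ lie in $B_{(L+3\sqrt n)r}(x_Q)\subset B$. The bad ones among them have total volume at most $2r\theta^{-1}N(4Lr)^{n-1}$. We fix $L$ so large that this number is at most $|B_{Lr}|/100$ and that $|B_{(L+3\sqrt n)r}|\le2|B_{Lr}|$. Moreover,
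\[
\int_{\mathcal P}\int_0^1|e(u)|(x+t(y-x))\,\di t\,\di x\,\di y\le|B_{Lr}|\,|B|^{1/2}\mu(B)^{1/2}\le CVr^{-1/2}\,.
\]
We now discard from $\mathcal P$ the pairs for which one of the following occurs:
\begin{itemize}
\item $x\notin G_Q$;
\item $y$ lies in a bad cube of side~$2r$;
\item $y\in Q'\setminus G_{Q'}$ for a good cube $Q'$ of side~$2r$;
\item the inner integral above exceeds $100Cr^{-1/2}$.
\end{itemize}
Their total measure is at most $5V/100$. Hence there is a good cube $Q'\subset B$ of side~$2r$ such that the remaining pairs in $Q\times Q'$ have measure at least $\frac1{10}|Q||Q'|$. For almost every such pair,
\[
|(u(y)-u(x))\cdot(y-x)|\le|y-x|^2\int_0^1|e(u)|(x+t(y-x))\,\di t\le Cr^{3/2}\,.
\]
Let $b:=a_{Q'}-a_Q$. Since $(a_Q(y)-a_Q(x))\cdot(y-x)=0$, $x\in G_Q$, and $y\in G_{Q'}$, we obtain $|b(y)\cdot(y-x)|\le Cr^{3/2}$. By~\eqref{e:remez} this holds, with a larger constant, on all of $B\times B$. Choosing $x$ suitably for each~$y$ gives $\sup_B|b|\le C\sqrt r$, and~\eqref{e:ascent} follows.

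\smallskip
\emph{Step 3: conclusion.} Let $x_0\in D\setminus(K\cup X)$. Since $u$ is Lipschitz near~$x_0$, a small dyadic cube $Q_0\ni x_0$ is good and satisfies $|u-u(x_0)|\le1$ on~$Q_0$. By~\eqref{e:remez}, $|a_{Q_0}(x_0)-u(x_0)|\le C$. We apply Step~2 repeatedly and obtain good cubes $Q_j$, whose sides $r_j$ double at each step. The condition $|x_0-x_{Q_j}|\le2Lr_j$ is preserved by~\eqref{e:ascent}. The process ends at a terminal cube~$Q$, and
\[
|a_Q(x_0)-u(x_0)|\le C+C\sum_j\sqrt{r_j}\le C\,.
\]
In view of~\eqref{e:packing}, the balls $B_{3Lr_Q}(x_Q)$ and the maps~$a_Q$, for $Q$ terminal, have the required properties.
\end{proof}

The next estimate uses that a nonzero skew-symmetric matrix has rank at least two.

\begin{proposition}\label{p:bands}
In the setting of Proposition~\ref{p:cover} there are $j_0$ and $C_2$, depending only on $n$, $M$, and~$\delta$, such that
\[
\sum_{j\ge j_0}\HH^{n-1}_\infty\big(\{x\in D\setminus(K\cup X):\ 2^j\le|u(x)|\le2^{j+1}\}\big)\le C_2\,.
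\]
\end{proposition}

\begin{proof}
Choose $j_0$ with $2^{j_0-1}\ge C_1$. The $j$-th set is then contained in $\bigcup_iS_{ij}$, where
\[
S_{ij}:=\{x\in B_i:\ 2^{j-1}\le|a_i(x)|\le2^{j+2}\}\,.
\]
It suffices to show that $\sum_j\HH^{n-1}_\infty(S_{ij})\le CR_i^{n-1}$. Let $s:=\sup_{B_i}|a_i|$. The set $S_{ij}$ is empty if $2^{j-1}>s$. There are at most four indices with $2^{j-1}\le s<2^{j+3}$, and each contributes at most $R_i^{n-1}$.

Suppose that $2^{j+3}\le s$ and $S_{ij}\ne\emptyset$. Then the skew-symmetric matrix $A:=\nabla a_i$ has operator norm $\|A\|\ge s/(4R_i)$. There is a two-dimensional invariant plane on which $A$ acts as $\|A\|$ times a rotation. The projection of $S_{ij}$ on this plane has diameter at most $2^{j+3}/\|A\|\le\sigma R_i$, where $\sigma:=2^{j+5}/s\le4$. Hence $S_{ij}$ is covered by $C\sigma^{2-n}$ balls of radius~$\sigma R_i$, and its content is at most $C2^js^{-1}R_i^{n-1}$. These numbers sum to at most $CR_i^{n-1}$.
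\end{proof}

We deduce a decomposition into almost rigid pieces, which will be used at the scale of the thickness.

\begin{proposition}\label{p:pieces}
For every $M,\eta>0$ there are $p\in\mathbb N$ and $\beta\ge1$ with the following property. If $u\in GSBD^2(D)$ and $\|e(u)\|_{L^2}^2+\HH^{n-1}(J_u)\le M$, there are at most~$p$ maps $a_i\in\RR$, sets of finite perimeter $E_i\subset D$, and a set $G\subset\bigcup_iE_i$ such that
\[
|D\setminus G|\le\eta\,,\qquad\sum_i\HH^{n-1}\big((\partial^*E_i\cap D)\setminus J_u\big)\le\eta\,,\qquad|u-a_i|\le\beta\ \text{ on }E_i\cap G\,.
\]
\end{proposition}

\begin{proof}
By Theorem~\ref{t:density}, up to changing $M$, $\eta$, and~$\beta$, we may assume that $u$ is regular with $K=J_u$. We apply Proposition~\ref{p:cover} with $\delta$ so small that $|X|\le\eta/4$. The balls with $R_i<\sigma$ have total volume at most $CC_1\sigma$, which is less than $\eta/4$ for a suitable~$\sigma$. There are at most $p:=\lceil C_1\sigma^{1-n}\rceil$ other balls. Keeping only their rigid motions, we have $\min_i|u-a_i|\le C_1$ outside a set of measure at most $\eta/2$.

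Let $\delta'>0$. We apply Proposition~\ref{p:bands} to each $u-a_i$, with $\delta'$ in place of~$\delta$. By the pigeonhole principle there is a level $\tau_i\in(C_1,\beta]$, with $\beta$ depending only on $n$, $M$, $\eta$, and~$\delta'$, such that $\{x\in D\setminus K:\ |u-a_i|=\tau_i\}$ has content at most $2\delta'$. This set is thus contained in a union~$U_i$ of open balls with $\HH^{n-1}(\partial^*U_i)\le C\delta'$ and $|U_i|\le C\delta'$, if $\delta'\le1$. Set
\[
E_i:=\{x\in D\setminus K:\ |u-a_i|<\tau_i\}\setminus U_i\,.
\]
Since $u$ is continuous outside~$K$, near each point of $D\setminus K$ the set $E_i$ either is empty or coincides with the complement of~$U_i$. Its essential boundary in~$D$ is therefore contained in the union of~$K$ and the essential boundary of~$U_i$. By Federer's criterion~\cite[4.5.11]{Fed}, $E_i$ has finite perimeter. We conclude by taking $G:=\{\min_i|u-a_i|\le C_1\}\setminus(K\cup\bigcup_iU_i)$ and $\delta'$ small compared with~$\eta/p$.
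\end{proof}

In the next two proofs we use the following change of variables. For $x\in\R^d$ and $r\in(0,1]$, let
\[
f^{x,r}(y):=\big(f'(x+ry',y_n),\ r^{-1}f_n(x+ry',y_n)\big)\,.
\]
It maps $\RR$ onto itself, and $|f|\le|f^{x,r}|$ at corresponding points. If $\Gamma^{x,r}$ denotes the preimage of~$\Gamma$ under $y\mapsto(x+ry',y_n)$, then
\begin{equation}\label{e:scaling}
\int_{U\times I}|e^{\rho/r}(f^{x,r})|^2=r^{2-d}\int_{(x+rU)\times I}|e^\rho(f)|^2\,,\qquad\Su_{\rho/r}(\Gamma^{x,r})=r^{1-d}\Su_\rho(\Gamma)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:separation}]
Here $C$ and $c$ depend only on $n$ and~$M$. Let $\theta>0$ be small and let $\rho\le\theta/2$. Replacing $\rho$ by a number in $[\rho,2\rho]$, we may assume that $1/\rho$ is an integer and $\rho\le\theta$. We prove the two estimates with $C\theta^{1/d}$ in place of~$\delta$.

\smallskip
\emph{Step 1: the scale of the thickness.} We divide $[-1,1]^d$ into closed cubes~$q$ of side~$\rho$, called \emph{cells}, and write $\hat q:=q\times I$. For a node~$z$ of this grid, let $D_z:=(z+(-\rho,\rho)^d)\times I$, let $\varphi_z(x')$ be the multilinear nodal function, and set
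\[
\varepsilon_z^2:=\rho^{2-d}\int_{D_z}|e^\rho(v)|^2\,,\qquad M_z:=\rho^{-1}\varepsilon_z^2+\rho^{1-d}\Su_\rho(J_v\cap D_z)\,.
\]
Then $\sum_zM_z\le C\rho^{1-d}$. By~\eqref{e:scaling}, on~$D$ we have $\|e(v^{z,\rho})\|_{L^2}=\varepsilon_z$ and $\varepsilon_z^2+\HH^{n-1}(J_{v^{z,\rho}})\le M_z$. We call $z$ \emph{quiet} if $M_z\le\theta$, \emph{heavy} if $M_z>1/\theta$, and \emph{active} otherwise. A cell is quiet if all its vertices are quiet. There are at most $C\rho^{1-d}/\theta$ nodes or cells which are not quiet, and at most $C\theta\rho^{1-d}$ heavy nodes.

If $z$ is active, we apply Proposition~\ref{p:pieces} to $v^{z,\rho}$, with $1/\theta$ in place of~$M$ and $\eta=\theta^2$, and scale back. We obtain a list $\RR_z\subset\RR$ with at most $p$ elements, sets $E_{z,a}\subset D_z$ for $a\in\RR_z$, and a set $G_z\subset\bigcup_aE_{z,a}$ such that $|D_z\setminus G_z|\le\theta^2\rho^d$ and
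\begin{equation}\label{e:local}
\sum_a\Su_\rho\big((\partial^*E_{z,a}\cap D_z)\setminus J_v\big)\le\theta^2\rho^{d-1}\,,\qquad|v-a|\le\beta\ \text{ on }E_{z,a}\cap G_z\,.
\end{equation}
If $z$ is quiet, let $a_z\in\RR$ be obtained by applying Theorem~\ref{t:KP} to $v^{z,\rho}$ and scaling back. We set $\RR_z:=\{a_z\}$, $E_{z,a_z}:=D_z$, and $G_z:=\{x\in D_z:\ |v-a_z|\le1\}$. Then~\eqref{e:local} still holds, and $|D_z\setminus G_z|\le C(M_z^{1+1/d}+\rho M_z)\rho^d$. Summing up,
\begin{equation}\label{e:Gz}
\sum_{z\text{ not heavy}}|D_z\setminus G_z|\le C\theta^{1/d}\rho\,.
\end{equation}
For $\theta$ small, Theorem~\ref{t:KP}, Chebyshev's inequality, and~\eqref{e:remez} also give, for two vertices $z,z'$ of a quiet cell~$q$,
\begin{equation}\label{e:neighbours}
\sup_{\hat q}|a_z-a_{z'}|\le C(\varepsilon_z+\varepsilon_{z'})\le C\,.
\end{equation}

\emph{Step 2: the scale of the plate.} Define $V:=\sum_z\varphi_za_z$ on $\hat q$ if $q$ is quiet, and $V:=0$ elsewhere in~$D$. It is locally Lipschitz outside the union~$K$ of the sets $(\partial q\times I)\cap D$, with $q$ not quiet, and $\HH^{n-1}(K)\le C/\theta$. Since $\sum_z\nabla\varphi_z=0$, from~\eqref{e:neighbours} we get
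\[
\int_D|e(V)|^2\le C\rho^{d-2}\sum_z\varepsilon_z^2\le C\,.
\]
Thus $V$ is regular with mass at most $C/\theta$. We apply Proposition~\ref{p:bands} to~$V$ with $\delta=\theta$, and obtain $X$, $j_0$, and~$C_2$.

Let $\Lambda\ge p/\theta^2$ and $\tau_0\ge\max\{2^{j_0},\beta\}$ be powers of~$2$, both also large in terms of $n$ and~$M$. Set $\tau_i:=\Lambda^{4i}\tau_0$ and $\|a\|_z:=\sup_{D_z}|a|$. A node~$z$ which is not heavy is \emph{$i$-critical} if
\[
\tau_i/\Lambda\le\|a\|_z\le\Lambda\tau_i\qquad\text{for some }a\in\RR_z\,.
\]
Let $N_i$ be the number of cells which are not quiet and have an $i$-critical vertex, and let
\[
S_i:=\{x\in D\setminus K:\ \tau_i/\Lambda^2\le|V(x)|\le\Lambda^2\tau_i\}\,.
\]
Each element of $\RR_z$ makes $z$ critical for at most one~$i$, and distinct sets $S_i$ are made of distinct dyadic bands. Therefore
\[
\sum_{i\ge1}\big(\rho^{d-1}N_i+\HH^{n-1}_\infty(S_i\setminus X)\big)\le Cp/\theta+C_2\,.
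\]
We fix an index $i\le1+(Cp/\theta+C_2)/\theta$ whose term is at most~$\theta$, and set $\tau:=\tau_i$. This level is bounded by a number~$\tau^*$ depending only on $n$, $M$, and~$\theta$. We call a cell \emph{exceptional} if it has a heavy or an $i$-critical vertex.

\smallskip
\emph{Step 3: removal of the exceptional cells.} We claim that they are contained in a set $W\subset\R^d$ of finite perimeter with
\begin{equation}\label{e:W}
|W|+\HH^{d-1}(\partial^*W)\le C\theta\,.
\end{equation}
There are at most $C\theta\rho^{1-d}$ exceptional cells which are not quiet, and their union satisfies~\eqref{e:W}. Let $q$ be quiet, with an $i$-critical vertex~$z$. By~\eqref{e:sublevel}, we have $|a_z|\ge c\|a_z\|_z$ on half of~$\hat q$. By~\eqref{e:neighbours}, we have $|V-a_z|\le C$ on~$\hat q$. Hence $|S_i\cap\hat q|\ge\rho^d/2$. Since $\HH^{n-1}_\infty(S_i)\le2\theta$, we can cover $S_i$ by balls $B_{r_j}(x_j)$ with $\sum_jr_j^d\le3\theta$. Then
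\[
\frac{\rho^d}2\le C\sum_{j:\,B_{r_j}(x_j)\cap\hat q\ne\emptyset}r_j\min\{r_j,\rho\}^d\,.
\]
Let $B'_j\subset\R^d$ be the ball with center $x_j'$ and radius $r_j+\sqrt d\rho$, and let
\[
f:=\sum_jr_j\min\{1,r_j/\rho\}^d\,\one_{B_j'}\,.
\]
We have just shown that $f\ge c$ on every quiet exceptional cell. Moreover, $\|f\|_{L^1}+|Df|(\R^d)\le C\sum_jr_j^d\le C\theta$. By the coarea formula, a set $\{f>s\}$ with $s\in(c/2,c)$ satisfies~\eqref{e:W}. This proves the claim.

\smallskip
\emph{Step 4: gluing.} Let $E_z$ be the union of the sets $E_{z,a}$ with $\|a\|_z<\tau$, and let $E_z:=\emptyset$ if $z$ is heavy. Set
\[
\psi:=\sum_z\varphi_z\one_{E_z}\in BV(D;[0,1])\,,\qquad Y:=\{x\in D:\ |v(x)|\le\tau\}\,.
\]
Let $q$ be a cell which is not exceptional, and let $z$ be one of its vertices. Each $a\in\RR_z$ satisfies either $\|a\|_z<\tau/\Lambda$ or $\|a\|_z>\Lambda\tau$. In the first case, \eqref{e:local} gives $|v|\le\tau$ on $E_{z,a}\cap G_z$. In the second case, \eqref{e:local} and~\eqref{e:sublevel} give $|v|>\tau$ on $E_{z,a}\cap G_z$, outside a set of measure at most $C\rho^d/\Lambda$. Thus
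\begin{equation}\label{e:mismatch}
|(E_z\triangle Y)\cap\hat q|\le|D_z\setminus G_z|+Cp\rho^d/\Lambda\le|D_z\setminus G_z|+C\theta^2\rho^d\,.
\end{equation}
If in addition $q$ is quiet, then by~\eqref{e:neighbours} and~\eqref{e:remez} the same case occurs at all its vertices, so that $\psi$ is constant on~$\hat q$.

Let $O$ be the open set obtained by removing from~$D$ the sets $\hat q$ with $q$ exceptional. We have
\[
D\psi=\sum_z\varphi_zD\one_{E_z}+\sum_z(\one_{E_z}-\one_Y)\nabla\varphi_z\,\di x\,.
\]
Here $\nabla\varphi_z$ is horizontal, so $\phi_\rho(\nabla\varphi_z)\le C/\rho$. In~$O$, only the active nodes contribute to the first sum, and only the cells which are not quiet contribute to the second. Their number is at most $C\rho^{1-d}/\theta$. Hence~\eqref{e:local}, \eqref{e:Gz}, and~\eqref{e:mismatch} yield
\[
\int_{O\setminus J_v}\phi_\rho(D\psi)+\int_O|\psi-\one_Y|\,\di x\le C\theta^{1/d}\,.
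\]
By the coarea formula for the norm~$\phi_\rho$, there is $s\in(0,1)$ such that $E':=\{\psi>s\}$ has finite perimeter and
\[
\Su_\rho\big((\partial^*E'\cap O)\setminus J_v\big)+|(E'\triangle Y)\cap O|\le C\theta^{1/d}\,.
\]
Let $E:=E'\setminus(W\times I)$. The points of~$D$ at which $W\times I$ has density~$0$ belong to~$O$. Therefore $\partial^*E\cap D\subset(\partial^*W\times I)\cup(\partial^*E'\cap O)$, and we conclude by~\eqref{e:W}.
\end{proof}

By a blow-up argument we now show that a limit displacement can jump only where the body is cut through.

\begin{proposition}\label{p:cut}
Let $u_k$, $u$, and $A$ be as in Theorem~\ref{t:AT}$(ii)$. Assume that $J_{u_k}\subset\Gamma_k$, where $\Gamma_k$ has residual toughness~$\kappa$. Then $\kappa=0$ $\HH^{d-1}$-a.e.~on $\gamma:=\gamma_u\cup\partial^*A$.
\end{proposition}

\begin{proof}
Up to a subsequence, the measures
\[
U\mapsto\int_{U\times I}|e^{\rho_k}(u_k)|^2\,\di x+\Su_k(J_{u_k}\cap(U\times I))
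\]
converge weakly$^*$ in~$\widetilde\om$ to a finite measure~$\mu$. For $\HH^{d-1}$-a.e.~$x\in\gamma$ we have $\Theta^*(\mu,x)<\infty$, the set $\gamma$ has an approximate tangent plane at~$x$, with normal~$\nu$, and one of the following holds.
\begin{itemize}
\item[(1)] The rescaled sets $(A-x)/r$ converge to $\{y\cdot\nu<0\}$, for a suitable sign of~$\nu$.
\item[(2)] $A$ has density~$0$ at~$x$, and $u(x+ry',y_n)$ converges locally in measure on $\{\pm y'\cdot\nu>0\}$ to affine functions $u^\pm(y_n)$, with $u^+\not\equiv u^-$.
\end{itemize}
Indeed, (1) holds on~$\partial^*A$. By Theorem~\ref{t:AT}$(i)$, the functions $\overline u$, $u_n$, and $\nabla u_n$ have one-sided approximate limits at almost every point of~$\gamma_u$, and these do not all agree. This also rules out that $A$ has density~$1$ there, because $u=0$ on $A\times I$.

We fix such a point. After a horizontal rotation we may assume that $\nu=e_1$, and we set $D^\pm:=D_2\cap\{\pm y_1>0\}$. Suppose that $\kappa(x,\nu)>0$. Then there are $\Lambda,c>0$ and $r_i\to0$ with
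\begin{equation}\label{e:contradiction}
\liminf_k\,r_i^{1-d}\,m_k(B_{r_i}(x),H_{x,\nu},\Lambda/r_i)>c\qquad\text{for every }i\,.
\end{equation}
By~\eqref{e:scaling} there is $M$ such that, for every large~$i$ and for $k$ large depending on~$i$,
\begin{equation}\label{e:blowup}
\int_{D_2}|e^{\rho_k/r_i}(u_k^{x,r_i})|^2\le Mr_i\,,\qquad\Su_{\rho_k/r_i}\big(J_{u_k^{x,r_i}}\cap D_2\big)\le M\,.
\end{equation}
Let $w_i:=u^{x,r_i}$. By lower semicontinuity, $\|e(w_i)\|^2_{L^2(D_2)}\le Mr_i$. Since $\gamma$ has a tangent plane, $\HH^{n-1}(J_{w_i}\cap D_2\cap\{|y_1|>s\})\to0$ for every $s>0$. We apply Theorem~\ref{t:KP} on the boxes $D_2\cap\{\pm y_1>s\}$. By~\eqref{e:remez}, the rigid motions obtained for different values of~$s$ differ by infinitesimal quantities. Hence there are $a_i^\pm\in\RR$ with $w_i-a_i^\pm\to0$ in measure in~$D^\pm$.

In case~(2) we have $\liminf_i\sup_{D_2}|a_i^+-a_i^-|>0$. Otherwise, along a subsequence, $w_i-a_i^+\to0$ in measure in~$D_2$. Multiplying the last component by~$r_i$, we would find that $u^+\one_{D^+}+u^-\one_{D^-}$ is a limit in measure of affine maps, hence affine. This is impossible since $u^+\not\equiv u^-$.

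Choose $\lambda_i\to\infty$ so slowly that $\lambda_i^2r_i\le1$ and $\lambda_i(w_i-a_i^\pm)\to0$ in measure in~$D^\pm$. In case~(2), \eqref{e:sublevel} gives $\lambda_i|w_i-a_i^+|\to\infty$ in measure in~$D^-$. Recall that $u_k\to u$ outside $A\times I$ and $|u_k|\to\infty$ in $A\times I$. In both cases we can thus choose $k_i$ so large that the functions
\[
v_i:=\lambda_i\big(u_{k_i}^{x,r_i}-a_i^+\big)
\]
satisfy $v_i\to0$ in measure in~$D^+$ and $|v_i|\to\infty$ in measure in~$D^-$. We may also require that $\rho_{k_i}/r_i\to0$ and that the bounds in~\eqref{e:contradiction} and~\eqref{e:blowup} hold for $k=k_i$.

Given $\delta>0$, we apply Theorem~\ref{t:separation} to~$v_i$, with thickness $\rho_{k_i}/r_i$ and energy bound~$2M$. The resulting levels lie in a fixed interval $[1,\tau^*]$, so the resulting sets satisfy $|E_i\triangle(D^+\cap D)|\le\delta+o(1)$. We scale them back and use them in the definition of~$m_{k_i}$. This gives $c\le(1+\Lambda)\delta$, which is false for small~$\delta$.
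\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:limit}]
\emph{Lower bound.} Let $u_k\to u$ in measure. We may assume that the energies converge to a finite limit. Then Theorem~\ref{t:AT}$(ii)$ applies with $A=\emptyset$, so that $u\in\A_0(g)$ and~\eqref{e:bulklsc} holds. Along a subsequence, $J_{u_k}$ has a residual toughness~$\kappa'$, which vanishes on~$\gamma_u$ by Proposition~\ref{p:cut}. Proposition~\ref{p:toughness}$(iii)$ then gives $\lim\inf_k\Su_k(J_{u_k}\setminus\Gamma_k)\ge\int_{\gamma_u}\kappa\,\di\HH^{d-1}$.

\smallskip
\emph{Upper bound.} Let $u\in\A_0(g)$, $f:=u-g$, $\gamma:=\gamma_u=\gamma_f$, and $\delta\in(0,\frac1{10})$. Below, $C$ is a dimensional constant. Near a point $x\in\gamma$ with normal~$\nu$ we use orthonormal coordinates $(y_1,y'')\in\R\times\R^{d-1}$ centered at~$x$, with $y_1$ along~$\nu$. We set $B:=B_r(x)$ and
\[
P:=\{|y_1|<\delta r,\ |y''|<(1-3\delta)r\}\subset B_{(1-\delta)r}(x)\,.
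\]
For $\HH^{d-1}$-a.e.~$x\in\gamma$ and every small $r\le\delta$ we have $B\subset\widetilde\om$ and
\begin{align}
&\HH^{d-1}(\gamma\cap B\setminus P)\le C\delta r^{d-1}\,,\qquad\HH^{d-1}(\gamma\cap B)\ge\tfrac12\varpi r^{d-1}\,,\label{e:flat}\\
&\limsup_km_k\big(B,H_{x,\nu},\delta^{-2}/r\big)<\min\Big\{\int_{\gamma\cap B}\kappa\,\di\HH^{d-1},\ \varpi r^{d-1}\Big\}+\delta r^{d-1}\,.\label{e:cell}
\end{align}
For~\eqref{e:cell} we have used Lebesgue points of~$\kappa$ on~$\gamma$. If $x\in\om$, we also require that $B\subset\om$. If $x\in\partial\om$, we take as $\nu$ the inner normal $\nu_\om(x)$, and require that
\[
B\cap\{y_1>\delta^2r\}\subset\om\,,\quad B\cap\overline\om\subset\{y_1>-\delta^2r\}\,,\quad\int_{\partial\om\cap B}|\nu_\om-\nu|\,\di\HH^{d-1}\le\delta r^{d-1}\,.
\]
By the Vitali-Besicovitch theorem there are finitely many disjoint balls $B_i$ of this kind with $\HH^{d-1}(\gamma\setminus\bigcup_iB_i)\le\delta$. By~\eqref{e:flat}, $\sum_ir_i^{d-1}\le C\HH^{d-1}(\gamma)$, and hence $\sum_i|B_i|\le C\delta\HH^{d-1}(\gamma)$. We work in one of these balls and drop the index~$i$.

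By~\eqref{e:cell}, for large~$k$ there is $E_k\subset B\times I$ with $|E_k\triangle((H_{x,\nu}\cap B)\times I)|\le C\delta^2r^d$ and
\begin{equation}\label{e:cost}
\Su_k\big((\partial^*E_k\setminus\Gamma_k)\cap(B\times I)\big)\le\int_{\gamma\cap B}\kappa\,\di\HH^{d-1}+C\delta r^{d-1}\,.
\end{equation}
We modify $E_k$ twice, in such a way that~\eqref{e:cost} remains true with $P$ in place of~$B$ on the left-hand side.

First, if $x\in\partial\om$, we replace $E_k$ by $E_k\cap\Om$. The boundary of the new set is contained in $(\partial^*E_k\cap\overline\Om)\cup\Sigma$, where $\Sigma$ is the part of $(\partial\om\cap B)\times I$ on which the outer trace of~$\one_{E_k}$ equals~$1$. We apply the Gauss-Green formula on $E_k\setminus\Om$ to the field $\zeta(x')(\nu,0)$ used for~\eqref{e:flux}. Since $|E_k\setminus\Om|\le C\delta^2r^d$, we obtain
\[
\HH^{n-1}(\Sigma\cap(P\times I))\le\HH^{n-1}\big(\partial^*E_k\cap((B\setminus\overline\om)\times I)\big)+C\delta r^{d-1}\,.
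\]
The first term on the right is already accounted for in~\eqref{e:cost}, because $\Gamma_k\subset\overline\om\times I$.

Second, by Fubini's theorem there is $s\in(\delta r/2,\delta r)$ such that, on the two hyperplanes $\{y_1=\pm s\}$, the traces of~$\one_{E_k}$ differ from those of $\one_{\{y_1>0\}}$ on a set of measure at most $C\delta r^{d-1}$. We replace $E_k$ by $(E_k\cup\{y_1>s\})\cap\{y_1>-s\}$ inside $B\times I$. If $x\in\partial\om$, we still have $E_k\subset\Om$.

We now extend $f$ into $P\times I$ from either side by Nitsche's reflection~\cite{Nit}. For $\lambda>0$, let $T_\lambda$ be the affine map which sends $y_1$ to $\delta r+\lambda(\delta r-y_1)$ and fixes $y''$ and~$x_n$. Let $A_\lambda$ be its linear part, and set
\[
f^+:=4A_{1/2}^T\,f\circ T_{1/2}-3A_1^T\,f\circ T_1\qquad\text{in }P\times I\,.
\]
This function uses only values of~$f$ in $(B\setminus P)\times I$. Since $4A_{1/2}^T-3A_1^T$ is the identity, $f^+$ and $f$ have the same trace on the face $\{y_1=\delta r\}$ (see~\cite[Lemma~2.8]{CC}). Since $T_\lambda$ fixes~$x_n$, we have $e_{jn}(f^+)=0$ for all~$j$, and $J_{f^+}$ is vertical. By~\eqref{e:flat},
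\[
\Su_k(J_{f^+})=\HH^{n-1}(J_{f^+})\le C\delta r^{d-1}\,,\qquad\|e(f^+)\|_{L^2(P\times I)}\le C\|e(f)\|_{L^2(B\times I)}\,.
\]
We define $f^-$ in the same way from the face $\{y_1=-\delta r\}$. If $x\in\partial\om$, then $f^-=0$.

Let $f_k:=f^+\one_{E_k}+f^-(1-\one_{E_k})$ in each set $P_i\times I$, and $f_k:=f$ elsewhere. Then $f_k\in\A(0)$ and $e_{jn}(f_k)=0$ for all~$j$. No jump is created on the faces $\{y_1=\pm\delta r\}$, and the rest of $\partial P\times I$ is vertical and has measure at most $C\delta r^{d-1}$. Hence~\eqref{e:flat} and~\eqref{e:cost} give
\[
\Su_k(J_{f_k}\setminus\Gamma_k)\le\int_\gamma\kappa\,\di\HH^{d-1}+C\delta\big(1+\HH^{d-1}(\gamma)\big)\,.
\]
Moreover, $\{f_k\ne f\}\subset\bigcup_iB_i\times I$, and $\|e(f_k)-e(f)\|_{L^2}$ is at most $C\|e(f)\|_{L^2(\bigcup_iB_i\times I)}$. Both the measure of this set and this norm tend to~$0$ with~$\delta$, uniformly in~$k$.

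It remains to correct the last row of the strain. Choose $\xi\in C_c^\infty(\Om;\R^n)$ within distance~$\delta$ in~$L^2$ from the last row of $\M e(u)$. Set
\[
\chi(x):=\int_0^{x_n}\xi(x',s)\,\di s\,,\qquad c_k:=(2\rho_k\chi',\rho_k^2\chi_n)\,.
\]
Then $c_k\to0$ uniformly, $c_k=0$ outside~$\Om$, and $e^{\rho_k}(c_k)$ converges uniformly to the symmetric matrix with last row~$\xi$ and zero upper left block. The functions $u_k:=g+f_k+c_k$ belong to~$\A(g)$ and have the same jump set as~$f_k$. Furthermore, $\limsup_k\|e^{\rho_k}(u_k)-\M e(u)\|_{L^2(\Om)}$ tends to~$0$ with~$\delta$. A diagonal argument provides the recovery sequence.
\end{proof}

We can now pass to the limit in the evolutions. We refer to the conditions of Definition~\ref{d:evolution} for $(u_k,\Gamma_k)$ as $(a)_k$--$(d)_k$, and write $\E_k(t)$ for the corresponding energy.

\begin{proof}[Proof of Theorem~\ref{t:evolution}]
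\emph{Step 1: the limit crack.} Testing $(b)_k$ and $(d)_k$ with the boundary datum and using~$(c)_k$, we find that $\W_k(u_k(t))+\Su_k(\Gamma_k(t))\le C$ for all $k$ and~$t$. By Proposition~\ref{p:toughness}$(i)$ we fix a subsequence along which $\Gamma_k(t)$ has a residual toughness~$\kappa_t$ for every~$t$. We have $\kappa_t\le\kappa_s\le\kappa$ for $s\le t$.

Consider the rectifiable sets $\gamma\subset\overline\om$ on which $\kappa_t=0$ almost everywhere. Comparing $\Gamma_k(t)$ with the empty crack in Proposition~\ref{p:toughness}$(iii)$, we get $\HH^{d-1}(\gamma)\le C$ for each of them. This class is therefore closed under countable unions and has a largest element~$\gamma(t)$. The sets $\gamma(t)$ increase with~$t$. Comparing now $\Gamma_k(t)$ with~$\Gamma_k^0$, we see that every weak$^*$ limit~$\mu$ of the measures $U\mapsto\Su_k((\Gamma_k(t)\setminus\Gamma_k^0)\cap(U\times I))$ satisfies
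\begin{equation}\label{e:surflsc}
\mu\ge\kappa\,\HH^{d-1}\res\gamma(t)\,.
\end{equation}

\emph{Step 2: minimality and convergence at a fixed time.} Let $v\in\A_0(g(t))$. We test $(b)_k$ with the recovery sequence for~$v$ given by Theorem~\ref{t:limit} for the cracks $\Gamma_k(t)$. This gives
\begin{equation}\label{e:stability}
\limsup_k\W_k(u_k(t))\le\W_0(v)+\int_{\gamma_v}\kappa_t\,\di\HH^{d-1}\le\W_0(v)+\int_{\gamma_v\setminus\gamma(t)}\kappa\,\di\HH^{d-1}\,.
\end{equation}
From any subsequence of $u_k(t)$ we can extract a further one converging to some $(\hat u,A)$ as in Theorem~\ref{t:AT}$(ii)$. By Proposition~\ref{p:cut}, $\gamma_{\hat u}\cup\partial^*A\subset\gamma(t)$. In particular, $A\subset F(t)$. By~\eqref{e:bulklsc} and~\eqref{e:stability}, $\hat u$ satisfies Definition~\ref{d:plate}$(b)$. Taking $v=\hat u$, we also get $\W_k(u_k(t))\to\W_0(\hat u)$. By~\eqref{e:C0},
\[
\frac12\int_\Om\C\big(e^{\rho_k}(u_k(t))-\M e(\hat u)\big)\cdot\big(e^{\rho_k}(u_k(t))-\M e(\hat u)\big)
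=\W_k(u_k(t))+\W_0(\hat u)-\int_\Om\C_0e(\hat u)\cdot\overline{e(u_k(t))}\,.
\]
The right-hand side tends to~$0$, because $e(\hat u)=0$ on $A\times I$ and the strains converge weakly elsewhere.

The function $\hat u$ minimizes $\W_0$ on the affine space $\{v\in\A_0(g(t)):\ \gamma_v\subset\gamma(t)\}$. By strict convexity, $e(\hat u)$ does not depend on the subsequence. Let $w$ be the difference of two minimizers, so that $w\in\A_0(0)$, $e(w)=0$, and $\gamma_w\subset\gamma(t)$. Theorem~\ref{t:AT}$(ii)$ applied to the sequence $kw$ shows that $\{w\ne0\}=A_w\times I$, with $A_w\subset\om$ of finite perimeter. Propositions~\ref{p:cut} and~\ref{p:toughness}$(iv)$, for the constant crack $\gamma_w\times I$, give $\partial^*A_w\subset\gamma_w$. Hence $w=0$ outside $F(t)\times I$.

We define $u(t):=\hat u$ outside $F(t)\times I$ and $u(t):=0$ in $F(t)\times I$. This function lies in the same affine space and $\W_0(u(t))\le\W_0(\hat u)$, so it is again a minimizer. It does not depend on~$\hat u$. Therefore $(i)$ and~$(ii)$ hold along the whole subsequence fixed in Step~1, and Definition~\ref{d:plate}$(a)$ and~$(b)$ are satisfied.

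\smallskip
\emph{Step 3: energy balance.} We endow $L^2(\Om;\M^d_s)$ with the scalar product $\langle\cdot,\cdot\rangle$ defined by~$\C_0$. Let $\Pi_t$ be the orthogonal projection on the closure of $\{e(w):\ w\in\A_0(0),\ \gamma_w\subset\gamma(t)\}$. Then
\[
e(u(t))=e(g(t))-\Pi_te(g(t))\,.
\]
An increasing family of projections in a separable Hilbert space is strongly continuous outside a countable set of times. Hence $t\mapsto e(u(t))$ is bounded, and continuous outside a countable set.

Let $0=t_0<\dots<t_N=t$ and $g_i:=g(t_i)-g(t_{i-1})$. Testing the minimality at time $t_{i-1}$ with $u(t_i)-g_i$, we obtain
\[
\E(t_i)-\E(t_{i-1})\ge\langle e(u(t_i)),e(g_i)\rangle-\W_0(g_i)\,.
\]
We sum over~$i$ and let the mesh size tend to~$0$. By the absolute continuity of~$g$ and by dominated convergence,
\begin{equation}\label{e:lower}
\E(t)\ge\E(0)+\int_0^t\langle e(u(s)),e(\dot g(s))\rangle\,\di s\,.
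\end{equation}

On the other hand, $(i)$ and~\eqref{e:surflsc} give $\E(t)\le\liminf_k\E_k(t)$ for every~$t$. By $(d)_k$ and Theorem~\ref{t:limit} for the cracks~$\Gamma_k^0$,
\[
\limsup_k\E_k(0)\le\inf_{v\in\A_0(g(0))}\Big(\W_0(v)+\int_{\gamma_v}\kappa\,\di\HH^{d-1}\Big)\le\E(0)\,.
\]
Hence $\E_k(0)\to\E(0)$, and Definition~\ref{d:plate}$(d)$ holds. We pass to the limit in~$(c)_k$ by $(i)$, \eqref{e:C0}, and dominated convergence. Together with~\eqref{e:lower}, this yields
\[
\E(t)\le\liminf_k\E_k(t)\le\limsup_k\E_k(t)\le\E(0)+\int_0^t\langle e(u(s)),e(\dot g(s))\rangle\,\di s\le\E(t)\,.
\]
This proves the energy balance and shows that $\E_k(t)\to\E(t)$. Since the elastic energies converge, the two measures in~\eqref{e:surflsc} have the same mass. They therefore coincide, which is~$(iii)$.
\end{proof}

We conclude with two consequences. The first one is an existence result for the plate.

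\begin{corollary}\label{c:existence}
Let $\gamma_0\subset\overline\om$ be rectifiable, and let $h\colon\R^d\to[0,1]$ be a Borel function vanishing outside~$\gamma_0$. Then there exists a quasistatic evolution of the plate with toughness $1-h$.
\end{corollary}

\begin{proof}
Let $\Gamma_k^0:=\{x\in\gamma_0\times I:\ x_n>\frac12-h(x')\}$. By Remark~\ref{r:discrete} there are $\epsilon_k$-evolutions of thickness~$\rho_k$ starting from~$\Gamma_k^0$, with $\epsilon_k\to0$. We apply Proposition~\ref{p:toughness}$(i)$ and~$(iv)$, and then Theorem~\ref{t:evolution}.
\end{proof}

The second one describes the cracks before they are projected on~$\om$. It includes the case $\gamma_0=\emptyset$ of an initially sound plate.

\begin{corollary}\label{c:vertical}
In Theorem~\ref{t:evolution}, assume that $\Gamma_k^0=\gamma_0\times I$ for a rectifiable set $\gamma_0\subset\overline\om$. Then, for every $t\in[0,T]$,
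\[
\HH^{n-1}\res\Gamma_k(t)\overset*\rightharpoonup\HH^{n-1}\res(\gamma(t)\times I)\quad\text{in }\overline\Om\,,\qquad\frac1{\rho_k}\int_{\Gamma_k(t)}|(\nu_{\Gamma_k(t)})_n|\,\di\HH^{n-1}\to0\,.
\]
\end{corollary}

\begin{proof}
By Proposition~\ref{p:toughness}$(iv)$, $\kappa=1-\one_{\gamma_0}$ on rectifiable sets, and so $\gamma_0\subset\gamma(t)$. Theorem~\ref{t:evolution}$(iii)$ gives $\Su_k(\Gamma_k(t))\to\HH^{d-1}(\gamma(t))$. Let $I'\subset I$ be an open interval, and let $\mu'$ be a weak$^*$ limit of the measures
\[
U\mapsto\int_{\Gamma_k(t)\cap(U\times I')}|\nu'_{\Gamma_k(t)}|\,\di\HH^{n-1}\,.
\]
Since $\kappa_t=0$ on~$\gamma(t)$, \eqref{e:flux} and~\eqref{e:density} give $\mu'\ge|I'|\,\HH^{d-1}\res\gamma(t)$. As $I'$ is arbitrary, every weak$^*$ limit of $\HH^{n-1}\res\Gamma_k(t)$ is at least $\HH^{n-1}\res(\gamma(t)\times I)$. Its mass is at most $\HH^{d-1}(\gamma(t))$, so the two measures are equal. The second assertion follows from the case $I'=I$ and from Minkowski's inequality
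\[
\Big(\int_{\Gamma_k(t)}|\nu'_{\Gamma_k(t)}|\,\di\HH^{n-1}\Big)^2+\Big(\frac1{\rho_k}\int_{\Gamma_k(t)}|(\nu_{\Gamma_k(t)})_n|\,\di\HH^{n-1}\Big)^2\le\Su_k(\Gamma_k(t))^2\,.\qedhere
\]
\end{proof}

In the unscaled body, Corollary~\ref{c:vertical} says that the crack becomes orthogonal to the middle surface and crosses the whole thickness. Partial cracks, oblique cracks, and delaminations dissipate a vanishing amount of the rescaled energy, at every time of the evolution.

\end{document}
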